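\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\CH}[1][n]{\ensuremath{\mathbb{C}H^{#1}}}
\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\enabla}{\bar{\nabla}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Three constant principal curvatures]
{Real hypersurfaces with three constant principal curvatures\\
in complex hyperbolic spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Berndt and D\'{\i}az-Ramos, of real hypersurfaces in $\CH$, $n\geq 3$, with three distinct constant principal curvatures. The non-Hopf case is reduced to real hyperbolic space by dividing out the center of a Heisenberg group.
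\end{abstract}

\maketitle

\section{Introduction}

Homogeneous hypersurfaces have constant principal curvatures, and it is a classical question to what extent the converse holds. Cartan \cite{Ca38} proved it for real hyperbolic spaces, where only horospheres, totally geodesic hyperplanes and tubes around totally geodesic subspaces occur.

In complex hyperbolic space $\CH$ the complex structure $J$ enters the problem. A real hypersurface with unit normal $\xi$ is called Hopf if $J\xi$ is everywhere a principal curvature vector. Montiel \cite{Mo85} treated hypersurfaces with two distinct principal curvatures for $n\geq3$, and Berndt \cite{Be89} classified the Hopf hypersurfaces with constant principal curvatures. Homogeneous hypersurfaces that are not Hopf were found in \cite{Be98,LR99,BB01}, and all homogeneous hypersurfaces were determined in \cite{BT07}.

The non-Hopf examples that concern us arise as follows. The solvable part $G$ of an Iwasawa decomposition of $SU(1,n)$ acts simply transitively on $\CH$, so the two may be identified. The Lie algebra of $G$ is an orthogonal sum $\g a\oplus\g v\oplus\g z$, where $\dim\g a=1$, $\g v\cong\C^{n-1}$, and $\g v\oplus\g z$ is a Heisenberg algebra with center $\g z$. Let $\g w\subset\g v$ be a subspace whose orthogonal complement $\g w^\perp$ in $\g v$ is totally real of dimension $k\in\{1,\dots,n-1\}$. The connected subgroup with Lie algebra $\g a\oplus\g w\oplus\g z$ is a ruled minimal submanifold of $\CH$, denoted by $W^{2n-k}$.

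Let $c<0$ be the holomorphic sectional curvature of $\CH$, and put $r_0=\ln(2+\sqrt3)/\sqrt{-c}$. We give a new proof of the following result.

\begin{theorem}[Berndt and D\'{\i}az-Ramos \cite{BD06}]\label{main}
A connected real hypersurface $M$ of $\CH$, $n\geq3$, with three distinct constant principal curvatures is holomorphically congruent to an open part of
\begin{enumerate}
\item[(a)] a tube of radius $r>0$ around a totally geodesic $\CH[k]$, $1\leq k\leq n-2$, or
\item[(b)] a tube of radius $r>0$, $r\neq r_0$, around a totally geodesic $\R H^n$, or
\item[(c)] $W^{2n-1}$ or one of its equidistant hypersurfaces, or
\item[(d)] the tube of radius $r_0$ around $W^{2n-k}$, $2\leq k\leq n-1$.
\end{enumerate}
\end{theorem}

As in \cite{BD06}, we take the Hopf case from \cite{Be89}; the content of the theorem is the non-Hopf case. The original proof finds the principal curvatures by solving polynomial systems obtained from the Gauss and Codazzi equations. It then computes the second fundamental form of a focal or parallel submanifold with Jacobi fields, and identifies that submanifold by a rigidity theorem for $W^{2n-k}$. The same plan is followed in \cite{BD07} for $n=2$, and in \cite{DD11} for any number of principal curvatures when $J\xi$ has nonzero components in exactly two principal curvature spaces.

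Our proof rests on a single vector field. We show that $J\xi$ is orthogonal to the eigenspace of one principal curvature $\lambda$, and put $\zeta=(S-\lambda)^{-1}J\xi$, where $S$ is the shape operator. This field satisfies the same first order differential equation as a left-invariant unit field spanning $\g z$, so after an isometry the two coincide. Hence $M$ projects to a hypersurface of
$$
G/\exp\g z=\R H^{2n-1}.
$$
The projection has at most two principal curvatures, both constant, and is therefore one of Cartan's tubes. Its preimage is a tube around $W^{2n-k}$. This removes the polynomial systems, the Jacobi field computations and the rigidity theorem.

Several ingredients come from earlier work, although we prove them here. The two lemmas of Section \ref{prelim}, the case distinction by the components of $J\xi$, and the field $A$ of Section \ref{princ} are from \cite{BD06}. So are the statement of Proposition \ref{three} and, in other notation, equations \eqref{pair} and \eqref{dA} and the relations in Lemma \ref{relations}. Formulas equivalent to the two scalar identities in Lemma \ref{zeta} appear in \cite{DD11}. An equation equivalent to \eqref{ode} is derived along the minimal submanifold in the rigidity proof of \cite{BD09}. Finally, $\zeta$ is the horizontal part of a null eigenvector of the shape operator of the lift of $M$ to anti-de Sitter space. Such lifts were studied for isoparametric hypersurfaces in \cite{DDS17}. They suggested the definition of $\zeta$, but are not used below.

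Section \ref{prelim} contains the basic formulas and the two classification results that we quote. In Section \ref{ruled} we give a criterion for a hypersurface to be a tube around $W^{2n-k}$. We verify this criterion in Section \ref{princ} and conclude in Section \ref{proof}.

\section{Preliminaries}\label{prelim}

We rescale the metric so that $c=-4$. Then $\tanh r_0=1/\sqrt3$. Hypersurfaces may be immersed, so after passing to a double cover we can assume that $M$ has a global unit normal field $\xi$. Let $\enabla$ and $\nabla$ be the Levi-Civita connections of $\CH$ and $M$. For $X$ tangent to $M$ we write
$$
SX=-\enabla_X\xi,\qquad U=-J\xi,\qquad \eta(X)=\ip XU,\qquad JX=\phi X+\eta(X)\xi .
$$
The tensor $\phi$ is skew-symmetric, $\phi U=0$, and $\phi^2X=-X+\eta(X)U$. From $\enabla J=0$ we get
\begin{equation}\label{kaehler}
\nabla_XU=\phi SX,\qquad (\nabla_X\phi)Y=\eta(Y)SX-\ip{SX}YU ,
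\end{equation}
and the Codazzi equation reads
\begin{equation}\label{codazzi}
(\nabla_XS)Y-(\nabla_YS)X=\eta(Y)\phi X-\eta(X)\phi Y+2\ip{\phi X}YU .
\end{equation}

Suppose that the principal curvatures $\lambda_i$ of $M$ are constant, and let $T_i$ be the corresponding eigenbundles. We denote by $u_i$ the orthogonal projection of $U$ onto $T_i$ and put $D_i=T_i\cap U^\perp$. The symbol $\Gamma$ stands for local sections.

\begin{lemma}\label{basic}
For $X,Y\in\Gamma(T_i)$ we have
$$
(\lambda_i-S)\nabla_XY=\ip{\phi X}YU+\eta(X)\phi Y+2\eta(Y)\phi X .
$$
\end{lemma}

\begin{proof}
For any tangent vector $X'$, the vector $(\nabla_{X'}S)Y=(\lambda_i-S)\nabla_{X'}Y$ is orthogonal to $T_i$. The covariant derivatives of $S$ are symmetric, so
$\ip{(\lambda_i-S)\nabla_XY}{X'}=\ip{(\nabla_XS)X'-(\nabla_{X'}S)X}Y$. Now apply \eqref{codazzi}.
\end{proof}

\begin{lemma}\label{real}
On the open set where $u_i\neq0$ we have $\phi T_i\perp T_i$, and $D_i$ is autoparallel.
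\end{lemma}

\begin{proof}
The left side in Lemma \ref{basic} is orthogonal to $T_i$. Taking $X=Y=u_i$ gives $\phi u_i\perp T_i$. Taking $Y=u_i$ then gives $\phi X\perp T_i$ for all $X\in T_i$. For $X,Y\in\Gamma(D_i)$ the right side now vanishes, so $\nabla_XY\in T_i$. Moreover $\eta(\nabla_XY)=-\lambda_i\ip Y{\phi X}=0$ by \eqref{kaehler}.
\end{proof}

We will quote two classification results. By a tube of radius $r$ around a hypersurface we mean one of its equidistant hypersurfaces, and in this case we allow $r=0$.

\begin{theorem}[Berndt \cite{Be89}]\label{hopf}
A connected Hopf hypersurface of $\CH$, $n\geq2$, with constant principal curvatures is an open part of a horosphere, of a tube around a totally geodesic $\CH[k]$ with $0\leq k\leq n-1$, or of a tube around a totally geodesic $\R H^n$.
\end{theorem}

\begin{theorem}[Cartan \cite{Ca38}; see also {\cite[Chapter 3]{CR15}}]\label{cartan}
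Let $1\leq k<m$ and $r\geq0$, with $r>0$ if $k>1$. Suppose that a connected hypersurface of the real hyperbolic space $\R H^m$ of curvature $-1$ has principal curvatures $\tanh r$ and $\coth r$ with multiplicities $m-k$ and $k-1$. Then it is an open part of a tube of radius $r$ around a totally geodesic $\R H^{m-k}$, and its normal points towards this subspace if $r>0$.
\end{theorem}

\section{The tubes around the submanifolds $W^{2n-k}$}\label{ruled}

Under the identification $\CH=G$, the metric and $J$ are left-invariant and $J\g v=\g v$. There are unit vectors $B\in\g a$ and $Z=JB\in\g z$ such that
$$
[B,Z]=2Z,\qquad [B,X]=X,\qquad [X,Y]=2\ip{JX}YZ,\qquad [X,Z]=0
$$
for $X,Y\in\g v$; see \cite[Section 2]{BD09}, where $c=-1$. The Koszul formula gives $\enabla_BZ=0$, $\enabla_ZZ=2B$, and $\enabla_XZ=-JX$ for $X\in\g v$. Equivalently, $\zeta=Z$ satisfies
\begin{equation}\label{ode}
\enabla_X\zeta=-JX+\ip{JX}\zeta\zeta-\ip X\zeta J\zeta
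\end{equation}
for every tangent vector $X$ of $\CH$.

The quotient $G/\exp\g z$ is the group of maps $y\mapsto ty+x$ of $\g v$, with $x\in\g v$ and $t>0$. With the left-invariant metric $(|dx|^2+dt^2)/t^2$ it is the upper half-space model of $\R H^{2n-1}$, and the quotient map
$$
\pi:\CH\to\R H^{2n-1}=\g v\times\R_+
$$
is a Riemannian submersion. It sends $B$ to $t\partial_t$, and $X\in\g v$ to $t$ times the constant field $X$. By definition, $W^{2n-k}=\pi^{-1}(\g w\times\R_+)$. Since $\pi$ does not increase lengths and geodesics lift horizontally, the tubes around $W^{2n-k}$ are the preimages of the tubes of the same radius around $\g w\times\R_+$.

\begin{theorem}\label{criterion}
Let $M$ be a connected real hypersurface of $\CH$, $n\geq2$, let $\zeta$ be a unit vector field tangent to $M$, and let $r\geq0$. Denote by $S'$ the endomorphism of $\zeta^\perp\subset TM$ given by $S$ followed by orthogonal projection. Assume that
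\begin{enumerate}
\item[(i)] $\eta(\zeta)=-\tanh r$, and \eqref{ode} holds for all $X\in TM$;
\item[(ii)] $\zeta^\perp$ is an orthogonal sum $E\oplus D$ of subbundles with $JD\subset E$, such that $S'=\tanh r$ on $E$ and $S'=\coth r$ on $D$, where $D=0$ if $r=0$.
\end{enumerate}
Then $k=1+\operatorname{rank}D\leq n-1$, and $M$ is holomorphically congruent to an open part of a tube of radius $r$ around $W^{2n-k}$.
\end{theorem}

\begin{proof}
Holomorphic isometries act transitively on the unit tangent bundle of $\CH$, so we may assume that $\zeta=Z$ at one point of $M$. Along any curve in $M$, both fields solve the ordinary differential equation \eqref{ode}. Hence $\zeta=Z$ on all of $M$, and $\ip\xi B=-\ip\xi{J\zeta}=\tanh r$.

Thus $M$ is tangent to the fibers of $\pi$, and a small connected open piece of $M$ projects onto a hypersurface $M'$ with unit normal $\pi_*\xi$. As $\pi$ is a Riemannian submersion, $\pi_*$ identifies $S'$ with the shape operator of $M'$. By Theorem \ref{cartan}, $M'$ lies on a tube of radius $r$ around a complete totally geodesic subspace $\Sigma$ of codimension $k$. The points $\exp(r\pi_*\xi)$ fill an open subset of $\Sigma$, so overlapping pieces give the same $\Sigma$. By connectedness, the tube contains $\pi(M)$.

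Let $\gamma$ be a geodesic with $\dot\gamma(0)=\pi_*\xi$, and put $f=\ip{\dot\gamma}{t\partial_t}$. The covariant derivative of $t\partial_t$ in the direction $X$ is $-X+\ip X{t\partial_t}t\partial_t$. Hence $f'=f^2-1$, and $f(0)=\tanh r$ gives $f(r)=0$. The vectors $\dot\gamma(r)$ fill an open subset of the unit normal bundle of $\Sigma$, so $\partial_t$ is tangent to $\Sigma$ at some point. Therefore $\Sigma$ is a vertical half-space. After a left translation we have $\Sigma=\g w\times\R_+$, where $\g w\subset\g v$ is a subspace of codimension $k$.

It remains to see that $\g w^\perp$ is totally real. Fix a point of $M$ and identify the tangent space of $G$ there with the Lie algebra. The tube around $\Sigma$ is invariant under translations by $\g w$, so the nonzero vector $\xi-(\tanh r)B\in\g v$ lies in $\g w^\perp$. The $\coth r$-eigenspaces of the tube are tangent to the orbits of the rotation group of $\g w^\perp$, so $D\subset\g w^\perp$. Counting dimensions, we get
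$$
\g w^\perp=D\oplus\R\big(\xi-(\tanh r)B\big).
$$
By (ii), $JD$ is orthogonal to $D$, to $\xi$ and to $B=-J\zeta$. Thus $\g w^\perp$ is totally real, $k\leq n-1$, and $\pi^{-1}(\Sigma)=W^{2n-k}$.
\end{proof}

\section{Principal curvatures}\label{princ}

In this section $M$ is a connected non-Hopf real hypersurface of $\CH$, $n\geq3$, with three distinct constant principal curvatures $\lambda_1,\lambda_2,\lambda_3$. We first show that $U$ has at most two nonzero components, which is the only step that needs $n\geq3$. We then construct $\zeta$ and check the hypotheses of Theorem \ref{criterion}.

\begin{proposition}\label{three}
At every point of $M$, at least one of $u_1,u_2,u_3$ vanishes.
\end{proposition}

\begin{proof}
Otherwise all three are nonzero on an open set, to which we restrict. By Lemma \ref{real}, $\phi T_i\perp T_i$ for each $i$. At each point put $D_{ij}=D_i\cap\phi D_j$, so that $\phi D_{ij}=D_{ji}$.

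Let $X\in D_1$ and write $\phi X=Y_2+Y_3$ with $Y_j\in T_j$. The vector $\phi Y_2=-X-\phi Y_3$ is orthogonal to $T_2$, $T_3$ and $U$, and so lies in $D_1$. Then $\phi^2Y_2=-Y_2+\eta(Y_2)U$ is orthogonal to $u_1$, which forces $Y_2\in D_2$. The same argument applies to $Y_3$. Thus $D_1=D_{12}+D_{13}$, and similarly for $D_2$ and $D_3$.

Suppose that $D_{ij}\neq0$ at a point $p$, and choose a unit field $X\in\Gamma(D_i)$ with $X_p\in D_{ij}$. We differentiate $\ip{u_i}{\phi X}=0$ along $X$. By \eqref{kaehler} and $\nabla_XX\in D_i$, this gives $\ip{\nabla_Xu_i}{\phi X}=\lambda_i|u_i|^2$. On the other hand, $(\lambda_i-S)\nabla_Xu_i=2|u_i|^2\phi X$ by Lemma \ref{basic}. Taking the inner product with $\phi X_p\in T_j$ yields
\begin{equation}\label{pair}
\lambda_i(\lambda_i-\lambda_j)=2 .
\end{equation}
This also holds with $i$ and $j$ interchanged, so $\lambda_i+\lambda_j=0$. At most one pair of principal curvatures has sum zero, and $\sum\dim D_i=2n-4>0$. After relabelling we therefore have
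$$
\lambda_1+\lambda_2=0,\qquad JD_1=D_2\neq0 .
$$

Let $X\in\Gamma(D_1)$ and $Y\in\Gamma(D_2)$. Differentiating $Y=-\phi(\phi Y)$ and using that $D_1$ is autoparallel, we get $\nabla_XY\equiv\lambda_1\ip X{\phi Y}U$ modulo $D_2$. Likewise $\nabla_YX\equiv\lambda_2\ip Y{\phi X}U$ modulo $D_1$. These multiples of $U$ are equal, so $D_1\oplus D_2$ is integrable.

A leaf $L$ is a complex submanifold of $\CH$, and by the Gauss equation its holomorphic sectional curvatures are at most $-4$. But $D_1$ and $D_2$ are orthogonal, complementary and autoparallel on $L$, and hence parallel on $L$. So the plane spanned by a unit vector $X\in D_1$ and $JX\in D_2$ has curvature zero in $L$, a contradiction.
\end{proof}

Since $M$ is not Hopf, we can label the principal curvatures so that the open set where $u_1\neq0$ and $u_2\neq0$ is nonempty. We work on a connected component $\Omega$ of this set. There $u_3=0$, and we write
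$$
\lambda=\lambda_3,\qquad P=\R u_1\oplus\R u_2,\qquad s=|u_1||u_2| .
$$
Thus $TM=P\oplus D_1\oplus D_2\oplus T_3$. The vector $\phi u_1=-\phi u_2$ has length $s$, and by Lemma \ref{real} it is orthogonal to $T_1$ and $T_2$. So we have unit vector fields
$$
A=\phi u_1/s\in T_3,\qquad V=\phi A=\big(|u_1|^2u_2-|u_2|^2u_1\big)/s\in P .
$$
The fields $U,V$ form an orthonormal frame of $P$, and $\phi V=-A$. Let $\rho$ be the rotation of $P$ with $\rho U=V$ and $\rho V=-U$. It takes $u_1/|u_1|$ to $u_2/|u_2|$. We define the vector field $\zeta$ and the functions $a,b$ by
$$
\zeta=\frac{u_1}{\lambda-\lambda_1}+\frac{u_2}{\lambda-\lambda_2}=aU+bV .
$$
Then $(\lambda-S)\zeta=U$, and $b$ vanishes nowhere because $U$ is not principal. Since $|u_1|^2+|u_2|^2=1$ and $\lambda_1\neq\lambda_2$, the function $a=\eta(\zeta)$ is an affine function of $|u_1|^2$ with nonzero slope. For $T_3$, Lemma \ref{basic} says that
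\begin{equation}\label{T3}
\nabla_YY'\equiv\ip{\phi Y}{Y'}\zeta\pmod{T_3}\qquad\text{for }Y,Y'\in\Gamma(T_3).
\end{equation}

\begin{lemma}\label{derA}
We have $Xa=0$ for $X\in T_1\oplus T_2$, and
\begin{equation}\label{dA}
\nabla_XA=-\rho SX-3\ip X\zeta V\qquad\text{for }X\in P .
\end{equation}
If $X\in D_1$ or $X\in D_2$, then $\nabla_XA\in T_3$; if in addition $\phi X\in T_3$, then $\nabla_XA=0$.
\end{lemma}

\begin{proof}
Interchanging the indices $1$ and $2$ only changes the signs of $A$, $V$ and $\rho$, and preserves the assertions. So we may assume that $X\in T_1$. For $Y\in\Gamma(T_1)$, Lemma \ref{basic} gives
\begin{equation}\label{T1}
(\lambda_1-S)\nabla_XY=\eta(X)\phi Y+2\eta(Y)\phi X .
\end{equation}
The right side is orthogonal to $u_2$, because $\phi u_2\in T_3$. Hence $\nabla_Xu_2\perp T_1$, and so $\nabla_Xu_1=\lambda_1\phi X-\nabla_Xu_2\perp T_1$. In particular $X|u_1|^2=0$, so that $Xa=Xs=0$, and $\nabla_Xu_1$ is determined by \eqref{T1} with $Y=u_1$. Differentiating $sA=\phi u_1$ gives
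\begin{equation}\label{sA}
s\nabla_XA=\lambda_1\big(|u_1|^2X-\eta(X)U\big)+\phi\nabla_Xu_1 .
\end{equation}

For $X=u_1$, the first term on the right is $-\lambda_1|u_1|^2u_2=-s\rho SX$, while \eqref{T1} gives $\nabla_Xu_1=-3s\ip X\zeta A$. This proves \eqref{dA}.

Now let $X\in D_1$. Then $\phi X\perp A$, so the inner product of \eqref{T1} with $A$ shows that $\nabla_XA\perp T_1$. Since $\phi X\in T_2\oplus T_3$, equation \eqref{T1} also shows that $\nabla_Xu_1\in\R\phi X+T_2$. By \eqref{sA}, $\nabla_XA$ lies in $\R X+\phi T_2$, which is orthogonal to $T_2$. Thus $\nabla_XA\in T_3$. If $\phi X\in T_3$, then $\nabla_Xu_1\in\R\phi X$, and so $\nabla_XA\in\R X\cap T_3=0$.
\end{proof}

By \eqref{kaehler} we have
\begin{equation}\label{dUV}
\nabla_XU=\phi SX,\qquad\nabla_XV=\phi\nabla_XA\qquad\text{for }X\in T_1\oplus T_2 .
\end{equation}
For $X\in P$ both vectors lie in $\phi P=\R A$. Hence \eqref{dA} yields
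\begin{equation}\label{bracket}
[U,V]=\kappa A,\qquad \kappa=\ip{\nabla_VA}U-\ip{\nabla_UA}V=\lambda_1+\lambda_2+3a .
\end{equation}

\begin{lemma}\label{zeta}
We have $a=-\lambda$ and $|\zeta|=1$. Moreover, $\Omega=M$ and
\begin{equation}\label{dzeta}
\nabla_Y\zeta=-\phi Y+\ip{\phi Y}\zeta\zeta\qquad\text{for }Y\in T_3 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{derA}, $U\kappa=V\kappa=0$, so $A(\kappa^2)=2[U,V]\kappa=0$. Thus $\kappa$ is constant along the integral curves of $A$, which means that $Aa=0$.

For $Y\in\Gamma(T_3)$ and $X\in TM$ we have
$$
\ip{(\nabla_XS)Y}\zeta=\ip{\nabla_XY}{(\lambda-S)\zeta}=\ip{\nabla_XY}U=\ip{S\phi Y}X .
$$
The Codazzi equation turns this into $(\nabla_YS)\zeta=S\phi Y+\ip{\phi Y}\zeta U+2a\phi Y$. Differentiating $(\lambda-S)\zeta=U$ gives $(\lambda-S)\nabla_Y\zeta=(\nabla_YS)\zeta+\lambda\phi Y$. Together, these equations say that
\begin{equation}\label{theta}
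(\lambda-S)\Theta Y=2(a+\lambda)\phi Y,\qquad\text{where}\quad
\Theta Y=\nabla_Y\zeta+\phi Y-\ip{\phi Y}\zeta\zeta .
\end{equation}
Put $Y=A$ and take the inner product with $\zeta$ to get $\ip{\Theta A}U=2b(a+\lambda)$. On the other hand, $Aa=0$ and $\nabla_AU=\lambda V$ give $\ip{\Theta A}U=-b(a+\lambda)$ directly from the definition of $\Theta$. Hence $a=-\lambda$.

It follows that $|u_1|$, $|u_2|$ and $|\zeta|$ are constant on $\Omega$. In particular $\Omega$ is closed, so $\Omega=M$. By \eqref{theta}, $\Theta$ takes values in $T_3$. Therefore $0=\ip{\Theta A}\zeta=b(1-|\zeta|^2)$, and $|\zeta|=1$. Finally, \eqref{T3} gives $\ip{\Theta Y}{Y'}=(1-|\zeta|^2)\ip{\phi Y}{Y'}=0$ for all $Y'\in T_3$, so $\Theta=0$.
\end{proof}

Thus $b$ is constant, $b^2=1-\lambda^2$, and $|\lambda|<1$.

\begin{lemma}\label{relations}
We have $\lambda_1+\lambda_2=3\lambda$. If $i\in\{1,2\}$ and $D_i\neq0$, then $\lambda\lambda_i=1$.
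\end{lemma}

\begin{proof}
The fields $U$ and $\zeta$ span $P$, and their derivatives along $A$ lie in $P$ by \eqref{kaehler} and \eqref{dzeta}. Hence $\nabla_AV=-\lambda U$, and differentiating $A=-\phi V$ gives $\nabla_AA=0$. By \eqref{dA}, the brackets $[A,U]$ and $[A,V]$ lie in $P$, and
$$
\ip{[A,U]}U+\ip{[A,V]}V=\tr(\rho S|_P)+3b=3b .
$$
Since $\kappa$ is constant, \eqref{bracket} and the Jacobi identity give
$$
0=[A,[U,V]]=[[A,U],V]+[U,[A,V]]\equiv3b\kappa A\pmod P .
$$
So $\kappa=0$, which is the first assertion.

Let $X\in\Gamma(D_i)$ be a unit field. By Lemma \ref{derA} and \eqref{T3}, $\nabla A$ takes values in $P\oplus T_3$, and $\nabla_XA$ is a section of $T_3$. Using \eqref{T3} once more, we see that the curvature tensor of $M$ satisfies
$$
R(X,A)A=-\nabla_A\nabla_XA-\nabla_{[X,A]}A\in P\oplus T_3 .
$$
Hence the plane spanned by $X$ and $A$ has curvature zero in $M$. This plane is totally real, so by the Gauss equation its curvature is $\lambda\lambda_i-1$.
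\end{proof}

As $\lambda_1\neq\lambda_2$, we may now assume that $D_2=0$. Replacing $\xi$ by $-\xi$ if necessary, we can also write $\lambda=\tanh r$ with $r\geq0$. The outcome of this section is the following.

\begin{theorem}\label{structure}
The field $\zeta$ satisfies the hypotheses of Theorem \ref{criterion} with $D=D_1$ and $E=T_3\oplus\R\rho\zeta$. If $D_1\neq0$, then $r=r_0$.
\end{theorem}

\begin{proof}
In the orthonormal frame $\zeta,\rho\zeta$ of $P$ we have $U=-\lambda\zeta-b\rho\zeta$ and $V=b\zeta-\lambda\rho\zeta$. From $S\zeta=\lambda\zeta-U$ and $\tr(S|_P)=3\lambda$ we obtain
\begin{equation}\label{matrix}
S\zeta=2\lambda\zeta+b\rho\zeta,\qquad S\rho\zeta=b\zeta+\lambda\rho\zeta .
\end{equation}
Thus $S'=\tanh r$ on $E$, while $S'=\coth r$ on $D_1$ by Lemma \ref{relations}. The bundle $JD_1=\phi D_1$ is orthogonal to $T_1$ and to $T_2=\R u_2$, so it lies in $T_3$. This proves (ii).

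We know that $\eta(\zeta)=-\tanh r$, so for (i) it remains to check \eqref{ode}. Its normal component is the identity $S\zeta=\lambda\zeta-U$, and its tangential component is
$$
\nabla_X\zeta=-\phi X+\ip{\phi X}\zeta\zeta+b\ip X\zeta A .
$$
For $X\in T_3$ this is \eqref{dzeta}. For $X\in D_1$ the right side is $-\phi X$. Here $\nabla_XA=0$ by Lemma \ref{derA}, so \eqref{dUV} gives $\nabla_X\zeta=-\lambda\lambda_1\phi X=-\phi X$ as well. For $X\in P$ the right side is $\ip X{V+b\zeta}A$. The left side is a multiple of $A$ by \eqref{dUV}, and by \eqref{dA} and \eqref{matrix} its coefficient is
$$
-\ip\zeta{\nabla_XA}=\ip X{3b\zeta-S\rho\zeta}=\ip X{V+b\zeta}.
$$

Finally, if $D_1\neq0$, then $\lambda_1=1/\lambda$ is an eigenvalue of $S|_P$. By \eqref{matrix} this means that $(1/\lambda-2\lambda)(1/\lambda-\lambda)=1-\lambda^2$. Hence $3\lambda^2=1$, that is, $r=r_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

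If $M$ is Hopf, it is one of the hypersurfaces in Theorem \ref{hopf}, whose principal curvatures are well known \cite{Be89}. Those of a horosphere are $1$ and $2$. Those of a tube of radius $r$ around $\CH[k]$ are $\tanh r$, $\coth r$ and $2\coth2r$, with multiplicities $2k$, $2(n-k-1)$ and $1$. Those of a tube around $\R H^n$ are $\tanh r$, $\coth r$ and $2\tanh2r$, and they are distinct unless $r=r_0$. So $M$ is as in (a) or (b).

If $M$ is not Hopf, Theorems \ref{structure} and \ref{criterion} show that it is holomorphically congruent to an open part of a tube of radius $r$ around $W^{2n-k}$, where $k=1+\operatorname{rank}D_1\leq n-1$. For $k=1$ this is case (c). For $k\geq2$ we have $r=r_0$, which is case (d). \qed

\end{document}
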